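# Entanglement criteria for multipartite quantum systems based on the skew information and variance of the squared state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collective skew information and variance are standard tools for detecting multipartite entanglement, but they tolerate only a limited amount of noise. We show that the separability bound on the total Wigner-Yanase skew information of a state $\rho$ also holds for $\rho^2/\mathrm{Tr}\rho^2$. The slack in this inequality sharpens the known bound for $\rho$ itself, and no power of $\rho$ other than the first and second obeys the bound. We also extend the variance criterion to a one-parameter family of two-copy inequalities. The resulting criteria contain those based on mutually unbiased and general symmetric informationally complete measurements. For noisy Dicke, W and antisymmetric states, they lower the required signal weight from a constant or $1/N$ to order $d^{-N/2}$. They also detect bound entangled states missed by all two-body criteria and by the Fisher information criteria with one-body generators. A related inequality gives an exponential improvement for entanglement depth.

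## I. Introduction

Entanglement is the resource behind much of quantum communication, computation and metrology [1]. In a system of many particles it usually has to be certified from a few collective quantities, measured on a noisy state. It is therefore important to know how much noise such tests can withstand.

For two parties, the available tools include the positive partial transposition (PPT) criterion [2], purity inequalities [3], local uncertainty relations [4] and the quantum Fisher information [5]. Cheng *et al.* recently combined skew information with conical 2-designs in this setting [6].

For many parties, bounds on the Fisher information of one-body observables were derived in Refs. [7–9], and the variance approach led to the $su(d)$-squeezing inequalities [10]. Hong, Hao and Gao [11] obtained complementary skew information and variance criteria from mutually unbiased measurements (MUMs) and general symmetric informationally complete measurements (GSICs). Their method was later extended to $k$-separability and $k$-producibility [12] and to $k$-stretchability [13]. The skew information bounds in these works rest on convexity, so under white noise they need a signal weight at least of order $1/N$.

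Quantities quadratic in the state have also been studied. Without normalization, the norm of $[\rho,X]$ is a weaker witness than the Fisher information [14], while Ref. [15] bounds its individual multiple-quantum components for separable states. Divided by the purity, its square serves as a measure of macroscopicity [16] and as a witness of optical nonclassicality [17]. The closest result to ours is due to Goldberg *et al.* [18], who bounded this ratio for mixtures of spin coherent states and discussed its $SU(n)$ analogue. Their bound is inequality (5) below for separable states supported on the symmetric subspace. Its proof uses the fixed value of the total spin, so it covers neither general separable states nor the noisy states considered here.

In this paper we strengthen both criteria of Ref. [11], for every number of particles and every local dimension. Section II introduces the quantities involved. Section III states the criteria, determines which powers of the state are admissible, and compares the criteria with earlier ones. Section IV discusses their limitations. The proofs are in the appendices.

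## II. Skew information vs variance for one and two copies

For $a,b>0$ and $s<0$, let $f_s(a,b)=[(a^s+b^s)/2]^{1/s}$, with limits $f_0=\sqrt{ab}$ and $f_{-\infty}=\min\{a,b\}$. Set $f_s=0$ if $ab=0$. For $\rho=\sum_m\lambda_m|e_m\rangle\langle e_m|$, the generalized Wigner-Yanase skew information is [19]

$$I^s(\rho,X)=\mathrm{Tr}(\rho X^2)-\sum_{m,n}f_s(\lambda_m,\lambda_n)|\langle e_m|X|e_n\rangle|^2 .$$

Here $I^{-1}$ is one quarter of the usual quantum Fisher information. The variance is $V(\rho,X)=\mathrm{Tr}(\rho X^2)-[\mathrm{Tr}(\rho X)]^2$.

Write $P=\mathrm{Tr}\rho^2$ and $\rho_q=\rho^q/\mathrm{Tr}\rho^q$. Let $\|\rho\|$ be the largest eigenvalue and $\|\cdot\|_2$ the Hilbert-Schmidt norm. The state $\rho_2$ is familiar from virtual distillation [20], and

$$I^0(\rho_2,X)=\frac{\mathrm{Tr}(\rho^2X^2)-\mathrm{Tr}(\rho X\rho X)}{P}=\frac{\|[\rho,X]\|_2^2}{2P}.\tag{1}$$

We consider $N\ge2$ particles of dimension $d\geq2$ and put $D=d^N$. Let $\Delta_r(x)=rx+(1-r)\mathrm{Tr}(x)\mathbf 1/d$ act on one particle. For $0\le r\le1$, put $\tau=\Delta_r^{\otimes N}(\rho)$ and $Z=\mathrm{Tr}(\tau\rho)>0$. We define the *two-copy variance*

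$$V_r(\rho,X)=\frac{\mathrm{Re}\,\mathrm{Tr}(\tau\rho X^2)+\mathrm{Tr}(\tau X\rho X)}{2Z}-\Big[\frac{\mathrm{Re}\,\mathrm{Tr}(\tau\rho X)}{Z}\Big]^2.\tag{2}$$

The following properties will be used.

(1) (Monotonicity and convexity) $I^s$ is nonincreasing in $s$, is at most $V$, and equals $V$ on pure states. It is convex in $\rho$ for $-1\le s\le0$ [11,19].

(2) (End points) By Eqs. (1) and (2), $V_0(\rho,X)=V(\rho,X)$ and $V_1(\rho,X)=V(\rho_2,X)-\frac12I^0(\rho_2,X)$.

(3) (Quadratic dependence) $I^s$ and $V_r$ are quadratic forms in $X$. Neither changes when a multiple of $\mathbf 1$ is added to $X$.

## III. Entanglement criteria from the squared state

A state is fully separable if it is a mixture of pure product states, and entangled otherwise. We first test full separability and then turn to coarser partitions.

### A. Entanglement criteria involving symmetric measurements

Let $\{g_a\}_{a=1}^{d^2-1}$ be traceless Hermitian matrices with $\mathrm{Tr}(g_ag_b)=\delta_{ab}$. We allow any family of single-particle Hermitian operators $\{E_u\}$ satisfying

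$$\sum_u\mathrm{Tr}(E_ug_a)\,\mathrm{Tr}(E_ug_b)=\alpha\,\delta_{ab},\qquad\alpha>0.\tag{3}$$

Equivalently, the Gram matrix of their traceless parts is $\alpha$ times a projector of rank $d^2-1$. This holds for conical 2-designs and informationally complete symmetric measurements [21]. In particular, it covers both classes [22] used in Ref. [11]:

- A complete set of MUMs with $\mathrm{Tr}E_u^2=\kappa$ gives $d+1$ Gram blocks $\alpha(\delta_{vv'}-1/d)$, with $\alpha=(\kappa d-1)/(d-1)$.
- A GSIC with $\mathrm{Tr}E_u^2=\eta$ gives the Gram matrix $\alpha(\delta_{uu'}-1/d^2)$, with $\alpha=(\eta d^3-1)/[d(d^2-1)]$.

Let $\mathbb E_u=\sum_iE_u^{(i)}$ and $G_a=\sum_ig_a^{(i)}$, where $i$ labels the particle. By property (3) and Eq. (3),

$$\mathcal I^s(\rho):=\frac1\alpha\sum_uI^s(\rho,\mathbb E_u)=\sum_aI^s(\rho,G_a),$$

$$\mathcal V_r(\rho):=\frac1\alpha\sum_uV_r(\rho,\mathbb E_u)=\sum_aV_r(\rho,G_a).$$

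Write $\mathcal V=\mathcal V_0$ and $B=N(d-1)$. In this notation, Theorems 1 and 2 of Ref. [11] both state that fully separable states satisfy

$$\mathcal I^s(\rho)\le B\le\mathcal V(\rho),\qquad-1\le s\le0.\tag{4}$$

**Theorem 1.** Let $\rho$ be fully separable, $-1\le s\le0$ and $0\le r\le1$. Then the following hold.

(I) (skew information criterion)

$$\mathcal I^0(\rho_2)\le B,\tag{5}$$

$$\mathcal I^s(\rho)\le B-\frac{P}{2\|\rho\|}\big[B-\mathcal I^0(\rho_2)\big].\tag{6}$$

(II) (variance criterion)

$$\mathcal V_r(\rho)\ge\frac{2+(d-2)r}{2+2(d-1)r}\,B.\tag{7}$$

In particular, $r=1$ gives

$$2\mathcal V(\rho_2)-\mathcal I^0(\rho_2)\ge B.\tag{8}$$

A violation of any of these inequalities certifies entanglement. Pure product states attain equality in all of them. Appendix A contains the proof.

The relation to Eq. (4) is as follows.

(A1) Inequalities (5) and (6) together imply the first inequality of Eq. (4). Inequality (7) at $r=0$ is the second. Hence every state detected in Ref. [11] is still detected.

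(A2) If $\mathcal I^0(\rho_2)>B$, the state is entangled regardless of the values of $\mathcal I^s(\rho)$ and $\mathcal V(\rho)$.

(A3) If $\mathcal I^0(\rho_2)<B$, the bound on $\mathcal I^s(\rho)$ falls strictly below $B$.

*Example 1.* For qubits, $G_a=\sqrt2J_a$, where $J_a$ are the collective spin components. Let $|D_N\rangle$ be the Dicke state with $\lceil N/2\rceil$ excitations. For $N=8$, let $\Pi$ project onto one spin-1 multiplet, and take

$$\rho=\tfrac16|D_8\rangle\langle D_8|+\tfrac5{18}\Pi .$$

The two terms lie in different multiplets, on which $\sum_aG_a^2$ equals $40$ and $4$, and $\Pi$ commutes with every $G_a$. Therefore

$$\mathcal I^s(\rho)=\tfrac{20}3,\quad\mathcal V(\rho)=10,\quad\mathcal I^0(\rho_2)=\tfrac{30}7,\quad\mathcal V(\rho_2)=\tfrac{55}7 .$$

Since $B=8$, inequalities (4), (5) and (8) all hold. However, $P=7/27$ and $\|\rho\|=5/18$, so the right side of (6) is $94/15<20/3$. Thus (6) detects entanglement that the separate tests on $\rho$ and $\rho_2$ miss.

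One might hope to gain more from other powers of $\rho$, or from smaller $s$. The next theorem, proved in Appendix B, shows that Theorem 1 exhausts these possibilities.

**Theorem 2.** Fix $d\ge2$, $q>0$ and $-\infty\le s\le0$. The inequality $\mathcal I^s(\rho_q)\le N(d-1)$ holds for all $N$ and all fully separable $\rho$ if and only if either $q=1$ and $s\ge-1$, or $q=2$ and $s=0$.

In particular, the bound fails for every $1<q<2$. The theorem also implies that $I^s$ is not convex for $s<-1$, so the convexity argument of Ref. [12] applies only for $s\ge-1$.

### B. Entanglement detection under white noise

We call $X=\sum_ix_i$ a one-body observable if each $x_i$ is Hermitian and acts only on particle $i$.

**Theorem 3.** Let $\rho=p\,\omega+(1-p)\mathbf 1/D$, where $\omega$ is a state and $0\le p\le1$.

(i) Suppose that $\omega$ is pure, and put $R=\mathcal V(\omega)/B$. If $R>1$, inequality (5) is violated exactly when

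$$p>[1+D(R-1)]^{-1/2}.\tag{9}$$

If $R<1$, inequality (8) is violated whenever $p^2>(N+2)/[D(1-R)]$.

(ii) For any $\omega$, if $p\le1/(d^3+1)$, some fully separable state has the same two-particle marginals as $\rho$.

(iii) For any $\omega$, let $p\le2/[N(d+1)]$ and $-1\le s\le0$. Then $I^s(\rho,X)\le\sum_iV(\rho,x_i)$ for every one-body observable. Moreover, for every finite family of one-body observables, the sum of the $I^s(\rho,X)$ is at most its value on some pure product state.

The proof is in Appendix C. Parts (ii) and (iii) limit the earlier criteria [7–13], however their one-body observables are chosen. At fixed $d$, none of them detects entanglement below a weight of order $1/N$. By part (i), Theorem 1 reaches exponentially small weights as soon as $|R-1|$ is at least an inverse polynomial in $N$.

*Example 2.* For pure $\omega$, the definition of $I^{-1}$ shows that the first inequality of Eq. (4), at its strongest value $s=-1$, is violated exactly when

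$$Rp^2>p+2(1-p)/D.\tag{10}$$

Violating (5) requires only $Rp^2>p^2+(1-p^2)/D$, whose right side is strictly smaller for all $p<1$. The threshold therefore improves for every pure state with $R>1$.

The state $|D_N\rangle$ has $R=(N+2)/2$ for even $N$ and $R=(N+2)/2-1/(2N)$ for odd $N$. The W state has $R=3-2/N$. For large $N$, the W threshold drops from $1/3$ to approximately $2^{-(N+1)/2}$.

*Example 3.* Let $d=N$ and let $\omega$ be the totally antisymmetric state, which every $G_a$ annihilates. Equation (4) detects $p>1/(N+1)$. By Eq. (C1), inequality (8) is violated exactly when

$$2(N+1)(1-p)^2<N\,[1+(N^N-1)p^2].\tag{11}$$

The remaining example of Ref. [11] is an antisymmetric two-qutrit pure state, detected there for $p>0.4495$. It has $\mathcal V(\omega)=2$ and $\sum_a\langle G_a\rangle_\omega^2=2/3$. Already at $p=2/5$, Eq. (C1) gives $2\mathcal V(\rho_2)-\mathcal I^0(\rho_2)=1432/361<4=B$.

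**Table I.** Entanglement is detected for $p$ above the listed value. Decimal entries are rounded solutions of Eqs. (9)–(11).

| State | Criterion | $N=3$ | $N=4$ | $N=5$ | $N=8$ | $N=9$ |
|---|---|---|---|---|---|---|
| Dicke | Eq. (4) | 0.525 | 0.397 | 0.331 | 0.206 | 0.187 |
| Dicke | Eq. (5) | 0.293 | 0.174 | 0.113 | 0.0312 | 0.0210 |
| W | Eq. (4) | 0.525 | 0.459 | 0.418 | 0.369 | 0.362 |
| W | Eq. (5) | 0.293 | 0.200 | 0.138 | 0.0472 | 0.0331 |
| Antisymmetric | Eq. (4) | 1/4 | 1/5 | 1/6 | 1/9 | 1/10 |
| Antisymmetric | Eq. (8) | 0.176 | 0.0678 | 0.0204 | $2.7\times10^{-4}$ | $5.6\times10^{-5}$ |

For Dicke states with $N=4$ and $8$, Ref. [11] prints $0.3333$ and $0.1269$, which do not agree with Eq. (10). The new thresholds lie below those values as well.

*Example 4.* On three qubits, let $T=\sum_{i<j}\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j$. Then $\mathrm{Tr}\,T=0$, $T^2=9$ and $\sum_aG_a^2=9/2+T$. Take $\omega=(\mathbf 1-T/5)/8$, a member of the family studied in Ref. [23]. Up to a local unitary, transposing one qubit reverses its spin, and this turns $T$ into an operator with eigenvalues $5,-1,-3$. Hence the state of $N=3m$ qubits

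$$\rho=p\,\omega^{\otimes m}+(1-p)\mathbf 1/8^m$$

is PPT across every bipartition.

Choose $r=1/10$ and put $\omega'=\Delta_r^{\otimes3}(\omega)=(\mathbf 1-r^2T/5)/8$. Then $\gamma:=8\,\mathrm{Tr}(\omega\omega')=1.0036$. The mean of $9/2+T$ is $13491/5018$ in the state proportional to $\omega\omega'$, and at most $9/2$ in each of $\omega$, $\omega'$ and $\mathbf 1/8$. All these operators are rotation invariant, so first moments and cross terms between triples vanish. Expanding $\tau\rho$ gives

$$\mathcal V_r(\rho)\le m\,\frac{\frac{13491}{5018}\,p^2\gamma^m+\frac92(1-p^2)}{p^2\gamma^m+1-p^2}.$$

This is below the bound $30m/11$ of inequality (7) whenever $p^2\gamma^m\ge46$. For large $m$, that condition is compatible with parts (ii) and (iii) of Theorem 3. Theorem 1 then detects states that simultaneously pass every PPT test, every test based on two-particle marginals, and the Fisher information tests of part (iii).

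### C. Entanglement criteria involving coarser partitions

Suppose that $\rho$ is a mixture of pure states, each of which factorizes over some partition whose block sizes satisfy $\sum_ln_l^2\le Q$. The partition may differ from term to term. Following Ref. [24], we call such a state $Q$-squareable.

A $k$-producible state, whose blocks have at most $k$ particles, admits $Q=kN$. A $k$-separable state, with at least $k$ blocks, admits $Q=(N-k+1)^2+k-1$. The value for $k$-stretchability is given in Ref. [25].

**Theorem 4.** Let $X=\sum_ix_i$ be a one-body observable such that the spectrum of each $x_i$ lies in an interval of length $\ell>0$. Every $Q$-squareable state satisfies

$$I^0(\rho_2,X)\le\frac{\ell^2Q}{2}\ln\frac2P.\tag{12}$$

The proof, in Appendix D, uses the multiple-quantum distribution considered in Ref. [15].

*Example 5.* Mix $|D_N\rangle$ with white noise, where $N$ is even, and let $k\ge2$ divide $N$. Products of $k$-qubit GHZ states have $\mathcal I^s=N(k+2)/2$, whereas $\mathcal I^s(\rho)\le pN(N+2)/2$. Hence no constant bound on $\mathcal I^s(\rho)$, such as that of Ref. [12], can exclude $k$-producibility unless $p>(k+2)/(N+2)$. Theorem 4 excludes it whenever

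$$p>\sqrt2\,\exp\Big(-\frac{N+2}{16k}\Big).$$

To see this, take $X=J_x$ and $\ell=1$. The condition implies $p^2\ge2^{-N}$, so $p^2\le P\le2p^2$. The left side of (12) equals $p^2N(N+2)/(8P)$, which is at least $N(N+2)/16$. The right side is smaller than $N(N+2)/16$. The threshold thus decays exponentially in $N/k$, where the earlier one decays as $k/N$.

## IV. Discussion

We have strengthened the skew information and variance criteria for MUMs, GSICs and all other conical 2-designs. Theorem 1 contains the earlier pair of inequalities, and Theorem 2 determines all powers of the state for which the skew information bound holds. Theorems 3 and 4 show that the gain under white noise is exponential, both for entanglement and for its depth.

Inequalities (5), (7) and (12) require only traces that are quadratic in $\rho$, and these are accessible with two copies. For instance, Eq. (1) is proportional to the curvature of the overlap between $\rho$ and a collectively rotated copy. In (6), $\|\rho\|$ may be replaced by $\sqrt P$. A swap test needs on the order of $P^{-2}$ repetitions to resolve the purity, so exponentially small signal weights carry an exponential sampling cost.

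Our comparisons concern criteria built from skew informations and variances of one-body observables. Tests that address a chosen subsystem, such as the PPT and purity criteria, also have exponentially small thresholds for noisy pure states and can be better there. Example 4 shows that they do not subsume Theorem 1. The optimal constant in Theorem 4 remains open.

## Appendix A: The proof of Theorem 1

The basis $\{g_a\}$ satisfies the completeness relations

$$\sum_a\mathrm{Tr}(g_ax)\mathrm{Tr}(g_ay)=\mathrm{Tr}(xy)-\frac{\mathrm{Tr}x\,\mathrm{Tr}y}{d},\qquad\sum_ag_axg_a=\mathrm{Tr}(x)\mathbf 1-\frac xd,$$

for all complex matrices $x,y$.

**Two identities for product states.** Let $|\psi\rangle=\bigotimes_i|\psi_i\rangle$ be a unit product vector. Let $\chi=\bigotimes_i\chi_i$ be a product density matrix with $t_i=\langle\psi_i|\chi_i|\psi_i\rangle>0$. Put $z=\prod_it_i$ and introduce the weak values $W_a=\langle\psi|\chi G_a|\psi\rangle/z$. We claim that

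$$\sum_a\langle\psi|\chi G_a^2|\psi\rangle=z\Big(B+\sum_aW_a^2\Big),\tag{A1}$$

$$\sum_a\langle\psi|G_a\chi G_a|\psi\rangle=z\Big(\sum_ib_i+\sum_a|W_a|^2\Big),\qquad b_i=\frac{t_i-\langle\psi_i|\chi_i^2|\psi_i\rangle}{t_i^2}.\tag{A2}$$

Set $T_i=|\psi_i\rangle\langle\psi_i|\chi_i/t_i$ and $w_{ia}=\mathrm{Tr}(g_aT_i)$, so that $W_a=\sum_iw_{ia}$. Since $\mathrm{Tr}\,T_i=\mathrm{Tr}\,T_i^2=1$, completeness gives

$$\sum_aw_{ia}^2=1-\frac1d,\qquad\sum_a|w_{ia}|^2=\frac{\langle\psi_i|\chi_i^2|\psi_i\rangle}{t_i^2}-\frac1d .$$

Divide the left sides of Eqs. (A1) and (A2) by $z$ and expand them over particles $i,j$. The terms with $i\ne j$ are $w_{ia}w_{ja}$ and $\overline{w_{ia}}\,w_{ja}$, respectively. The terms with $i=j$, summed over $a$, are $d-1/d$ and $1/t_i-1/d$. Completing the squares proves both identities.

For a pure product state $\chi=|\phi\rangle\langle\phi|$ with $\langle\phi|\psi\rangle\neq0$, Eq. (A1) becomes

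$$\sum_a\langle\phi|G_a^2|\psi\rangle=\langle\phi|\psi\rangle\Big(B+\sum_aW_a^2\Big),\qquad W_a=\frac{\langle\phi|G_a|\psi\rangle}{\langle\phi|\psi\rangle}.\tag{A3}$$

This form also holds for unnormalized vectors. Taking $\phi=\psi$ shows that $\mathcal V=B$ on pure product states, which gives equality in (5) and (6) for them.

**Proof of inequality (5).** Write $\rho=\sum_k|\psi_k\rangle\langle\psi_k|$ with finitely many nonzero, unnormalized product vectors. Define the Hermitian matrices

$$K_{kl}=\langle\psi_k|\psi_l\rangle,\qquad H^a_{kl}=\langle\psi_k|G_a|\psi_l\rangle,\qquad F^a=H^a-\tfrac12(KM^a+M^aK),$$

where $M^a$ is diagonal with real entries $\mu^a_k=H^a_{kk}/K_{kk}$. Put

$$\epsilon_{kl}=B|K_{kl}|^2+\sum_a|H^a_{kl}|^2-\mathrm{Re}\Big[K_{lk}\sum_a\langle\psi_k|G_a^2|\psi_l\rangle\Big].$$

By Eq. (1), $\sum_{k,l}\epsilon_{kl}=P\,[B-\mathcal I^0(\rho_2)]$.

If $K_{kl}\ne0$, let $W_a=H^a_{kl}/K_{kl}$. Equation (A3) and the definition of $F^a$ give

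$$\epsilon_{kl}=2|K_{kl}|^2\sum_a(\mathrm{Im}\,W_a)^2,\qquad F^a_{kl}=K_{kl}\Big(W_a-\frac{\mu_k^a+\mu_l^a}{2}\Big).$$

If $K_{kl}=0$, then $\epsilon_{kl}=\sum_a|F^a_{kl}|^2$. In both cases $0\le\epsilon_{kl}\le2\sum_a|F^a_{kl}|^2$. Summing over $k$ and $l$ yields

$$0\le P\,[B-\mathcal I^0(\rho_2)]\le2\sum_a\|F^a\|_2^2.\tag{A4}$$

The left inequality is (5).

**Proof of inequality (6).** Fix $a$ and suppress this index. Let $U$ be the matrix with columns $\psi_k$, so that $\rho=UU^\dagger$, $K=U^\dagger U$ and $H=U^\dagger GU$. In the eigenbasis of $K$ given by a singular value decomposition of $U$, we have $H_{mn}=\sqrt{\lambda_m\lambda_n}\,\langle e_m|G|e_n\rangle$. This entry vanishes if $\lambda_m\lambda_n=0$. For any Hermitian $Y$, maximizing entry by entry gives

$$\begin{aligned}2\,\mathrm{Tr}(YH)-\mathrm{Tr}(KY^2)&=\sum_{m,n}\Big[2\,\mathrm{Re}(\overline{Y_{mn}}H_{mn})-\frac{\lambda_m+\lambda_n}{2}|Y_{mn}|^2\Big]\\&\le\sum_{\lambda_m,\lambda_n>0}\frac{2|H_{mn}|^2}{\lambda_m+\lambda_n}=\mathrm{Tr}(\rho G^2)-I^{-1}(\rho,G).\end{aligned}$$

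Choose $Y=M+F/\|\rho\|$. Since $\mathrm{Tr}(MH)=\mathrm{Tr}(KM^2)=\sum_kK_{kk}\mu_k^2$ and $K\le\|\rho\|\mathbf 1$, the left side equals

$$\sum_kK_{kk}\mu_k^2+\frac{2\|F\|_2^2}{\|\rho\|}-\frac{\mathrm{Tr}(KF^2)}{\|\rho\|^2}\ \ge\ \sum_kK_{kk}\mu_k^2+\frac{\|F\|_2^2}{\|\rho\|}.$$

Writing $\hat\psi_k$ for the normalized vectors, we obtain

$$I^{-1}(\rho,G_a)\le\sum_kK_{kk}\,V(\hat\psi_k,G_a)-\frac{\|F^a\|_2^2}{\|\rho\|}.$$

Now sum over $a$ and use $\mathcal V(\hat\psi_k)=B$, $\sum_kK_{kk}=1$ and Eq. (A4). This proves (6) for $s=-1$. Monotonicity in $s$ gives the remaining cases.

**Proof of inequality (7).** Let $r<1$, and write $\rho=\sum_kp_k|\hat\psi_k\rangle\langle\hat\psi_k|$. Then $\tau=\sum_lp_l\chi^{(l)}$, where $\chi^{(l)}=\Delta_r^{\otimes N}(|\hat\psi_l\rangle\langle\hat\psi_l|)$ is a product state. Each of its factors is positive definite, with largest eigenvalue $\nu=[1+(d-1)r]/d$. From $\chi_i^2\le\nu\chi_i$ and $t_i\le\nu$ we get

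$$b_i\ge\frac{1-\nu}{t_i}\ge\frac{1-\nu}{\nu}.$$

Apply Eqs. (A1) and (A2) to each pair $(\hat\psi_k,\chi^{(l)})$. Let $\langle\cdot\rangle$ denote the average over pairs with probabilities $p_kp_lz_{kl}/Z$. Equation (2) gives

$$2\mathcal V_r(\rho)=B+\Big\langle\sum_ib_i\Big\rangle+2\sum_a\Big[\langle(\mathrm{Re}\,W_a)^2\rangle-\langle\mathrm{Re}\,W_a\rangle^2\Big]\ge B+N\,\frac{1-\nu}{\nu}.$$

Substituting $\nu$ gives (7). A pure product state has a single pair, with $b_i=(1-\nu)/\nu$, so it attains equality. The case $r=1$ follows by continuity, because $Z\to P>0$. ∎

## Appendix B: The proof of Theorem 2

Sufficiency follows from Theorem 1.

For necessity, it is enough to give counterexamples for qubits. To see this, embed $\mathbb C^2$ in $\mathbb C^d$ and choose the $g_a$ in three groups: the normalized Pauli matrices on $\mathbb C^2$, the $4(d-2)$ off-diagonal Gell-Mann matrices linking $\mathbb C^2$ to its complement, and matrices acting as scalars on $\mathbb C^2$. For a state supported on $(\mathbb C^2)^{\otimes N}$, the third group contributes nothing to $\mathcal I^s$. The second maps the support into its orthogonal complement, so it contributes its second moment, $N(d-2)$. The embedding therefore leaves $\mathcal I^s-B$ unchanged.

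**The cases $q=1,2$.** Let $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$. Let $\rho$ be the equal mixture of $\psi_1=|0\rangle|-\rangle$ and $\psi_2=-|+\rangle|1\rangle$. Direct evaluation gives

$$\langle\psi_1|\psi_2\rangle=\tfrac12,\qquad\langle\psi_1|G_a|\psi_2\rangle=0,\qquad\langle\psi_1|G_a|\psi_1\rangle=-\langle\psi_2|G_a|\psi_2\rangle=\mu_a,$$

with $\sum_a\mu_a^2=1$. The nonzero eigenvalues of $\rho$ are $\lambda_+=3/4$ and $\lambda_-=1/4$, with eigenvectors $e_\pm=(\psi_1\pm\psi_2)/(2\sqrt{\lambda_\pm})$. We have $\langle e_\pm|G_a|e_\pm\rangle=0$ and, using Eq. (A3),

$$\sum_a|\langle e_+|G_a|e_-\rangle|^2=\frac1{4\lambda_+\lambda_-},\qquad\sum_a\langle e_\pm|G_a^2|e_\pm\rangle=B+\frac1{2\lambda_\pm}.$$

It follows that

$$\mathcal I^s(\rho_q)-B=\frac1{2\,\mathrm{Tr}\rho^q}\Big[\lambda_+^{q-1}+\lambda_-^{q-1}-\frac{f_s(\lambda_+^q,\lambda_-^q)}{\lambda_+\lambda_-}\Big].$$

The bracket vanishes at $(q,s)=(1,-1)$ and at $(2,0)$. The power mean of two distinct positive numbers is strictly increasing in $s$. Hence the bound fails for $q=1$, $s<-1$ and for $q=2$, $s<0$.

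**The case $q\notin\{1,2\}$.** Let $|u\rangle=|01\rangle$, $|v\rangle=|10\rangle$ and $|w\rangle=|+\rangle|-\rangle$. Consider the six-qubit product vectors

$$\psi_1=|u\rangle|v\rangle|w\rangle,\qquad\psi_2=|v\rangle|w\rangle|u\rangle,\qquad\psi_3=|w\rangle|w\rangle|w\rangle .$$

Since $\langle v|w\rangle=-\langle u|w\rangle=1/2$, their Gram matrix $\Gamma$ has $\Gamma_{12}=0$ and $\Gamma_{13}=\Gamma_{23}=-c$, with $c=1/4$. All elements $\langle\psi_k|G_a|\psi_l\rangle$ vanish:

- For $k=l$, each of $u,v,w$ has zero mean spin.
- For the pair $(1,2)$, the vectors are orthogonal on two different qubits.
- For the pairs $(1,3)$ and $(2,3)$, the vector $u-v$ is proportional to the singlet, so $\langle u|G_a|w\rangle=\langle v|G_a|w\rangle$ on two qubits. The two contributions then cancel, because $\langle u|w\rangle=-\langle v|w\rangle$.

By Eq. (A3), $\sum_a\langle\psi_k|G_a^2|\psi_l\rangle=B\,\Gamma_{kl}$ except for the pair $(1,2)$. For that pair, only terms acting on both of the first two qubits survive, and the value is

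$$h=2\sum_a\langle u|g_a\otimes g_a|v\rangle\,\langle v|w\rangle\langle w|u\rangle=-\tfrac12 .$$

Let $\rho$ be the equal mixture of the three vectors. Then $\rho_q=\sum_{k,l}(\Gamma^{q-1})_{kl}|\psi_k\rangle\langle\psi_l|/\mathrm{Tr}\,\Gamma^q$. As $G_a$ has no matrix elements within the support, $I^s(\rho_q,G_a)=\mathrm{Tr}(\rho_qG_a^2)$ for every $s$. Diagonalizing $\Gamma$, whose eigenvalues are $1$ and $1\pm\sqrt2c$, gives

$$\mathcal I^s(\rho_q)-B=\frac{2h\,(\Gamma^{q-1})_{12}}{\mathrm{Tr}\,\Gamma^q}=\frac{h\,\big[(1+\sqrt2c)^{q-1}+(1-\sqrt2c)^{q-1}-2\big]}{2\,\mathrm{Tr}\,\Gamma^q}.\tag{B1}$$

For $1<q<2$, the bracket is negative by strict concavity, so the bound fails.

For the remaining $q$, append to $\psi_k$ the four-qubit product vector $\xi_k\otimes\sigma_x\xi_k\otimes\sigma_y\xi_k\otimes\sigma_z\xi_k$, where

$$\xi_1=|+\rangle,\qquad\xi_2=(|0\rangle+i|1\rangle)/\sqrt2,\qquad\xi_3=|0\rangle .$$

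The four Pauli conjugates of a traceless matrix sum to zero, so all $\langle\psi_k|G_a|\psi_l\rangle$ still vanish. The added overlaps are $\langle\xi_1|\xi_3\rangle^4=\langle\xi_2|\xi_3\rangle^4=1/4$ and $\langle\xi_1|\xi_2\rangle^4=-1/4$. Equation (B1) now holds with $c=1/16$ and $h=1/8$. For $q<1$ or $q>2$, the bracket is positive by strict convexity, so the bound fails again. ∎

## Appendix C: The proof of Theorem 3

(i) We have $P=p^2+(1-p^2)/D$ and $\rho_2=y\,\omega+(1-y)\mathbf 1/D$, where $1-y=(1-p)^2/(DP)$. Also $[\rho,X]=p[\omega,X]$ and $\mathcal V(\mathbf 1/D)=B(d+1)/d$. Hence

$$\mathcal I^0(\rho_2)=\frac{p^2RB}{P},\qquad\mathcal V(\rho_2)=yRB+(1-y)\frac{d+1}{d}B+y(1-y)\sum_a\langle G_a\rangle_\omega^2.\tag{C1}$$

The first formula gives Eq. (9).

Each single-particle Bloch vector has squared length at most $1-1/d$, so $\sum_a\langle G_a\rangle_\omega^2\le NB/d$. For $R<1$, Eq. (C1) therefore gives

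$$\begin{aligned}\frac{DP}{B}\big[2\mathcal V(\rho_2)-\mathcal I^0(\rho_2)-B\big]&\le-Dp^2(1-R)+4p(1-p)+2(1-p)^2\,\frac{N+d+1}{d}-(1-p^2)\\&\le-Dp^2(1-R)+N+2 .\end{aligned}$$

This is negative under the stated condition.

(ii) Measure a particle with the Haar-uniform rank-one POVM. On outcome $\phi$, prepare $|\phi\rangle\langle\phi|$. This realizes $\Delta_{r_1}$ with $r_1=1/(d+1)$. Preparing $(\mathbf 1-|\phi\rangle\langle\phi|)/(d-1)$ instead realizes $\Delta_{r_2}$ with $r_2=-1/(d^2-1)$. Both states $\Delta_{r_j}^{\otimes N}(\omega)$ are therefore fully separable.

Put $c_1=pd(d+1)$ and $c_2=p(d-1)(d^2-1)$. Then $c_1+c_2=p(d^3+1)\le1$, so

$$c_1\Delta_{r_1}^{\otimes N}(\omega)+c_2\Delta_{r_2}^{\otimes N}(\omega)+(1-c_1-c_2)\mathbf 1/D$$

is a fully separable state. Since $c_1r_1+c_2r_2=c_1r_1^2+c_2r_2^2=p$, its traceless one- and two-particle moments are $p$ times those of $\omega$. The same is true of $\rho$.

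(iii) Let $v_i=V(\mathbf 1/d,x_i)$. The squared spectral width of $x_i$ is at most $2dv_i$, so $V(\omega,x_i)\le dv_i/2$. Convexity and the Cauchy-Schwarz inequality give

$$I^s(\rho,X)\le pV(\omega,X)\le pN\sum_iV(\omega,x_i)\le\frac d{d+1}\sum_iv_i .$$

By concavity of the variance, $V(\rho,x_i)\ge(1-p)v_i\ge dv_i/(d+1)$, which proves the first claim.

The quantity $\frac d{d+1}\sum_iv_i$ is the Haar average of $V(\psi,X)$ over pure product states $\psi$. After summing over the family of observables, some product state attains at least this average. This proves the second claim. ∎

## Appendix D: The proof of Theorem 4

Let $\Pi_x$ be the spectral projectors of $X$. For $\theta\ge0$, define the convex function

$$C_\theta(\rho)=\sum_{x,x'}\cosh[\theta(x-x')]\,\|\Pi_x\rho\,\Pi_{x'}\|_2^2 .$$

On a pure state, $C_\theta=\langle e^{\theta X}\rangle\langle e^{-\theta X}\rangle$. If that state factorizes over blocks of sizes $n_l$, then $X$ is distributed as a sum of independent variables with ranges at most $n_l\ell$.

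Hoeffding's lemma [26] states that a centered variable $Y$ with range at most $L$ satisfies $\langle e^{\pm\theta Y}\rangle\le e^{\theta^2L^2/8}$. The means cancel in the product above, so $C_\theta\le e^{\theta^2\ell^2Q/4}$. By convexity, this bound holds for every $Q$-squareable state.

The numbers $\|\Pi_x\rho\,\Pi_{x'}\|_2^2/P$ form a probability distribution. By Eq. (1), the mean of $(x-x')^2$ under it is $t^2$, where $t=\sqrt{2I^0(\rho_2,X)}$. Since $z\mapsto\cosh(\theta\sqrt z)$ is convex for $z\ge0$, Jensen's inequality gives

$$\tfrac12e^{\theta t}\le\cosh(\theta t)\le\frac{C_\theta(\rho)}P\le\frac{e^{\theta^2\ell^2Q/4}}P .$$

Choosing $\theta=2t/(\ell^2Q)$ yields $t^2\le\ell^2Q\ln(2/P)$, which is inequality (12). ∎

## References

[1] O. Gühne and G. Tóth, Phys. Rep. **474**, 1 (2009).

[2] A. Peres, Phys. Rev. Lett. **77**, 1413 (1996).

[3] R. Horodecki, P. Horodecki and M. Horodecki, Phys. Lett. A **210**, 377 (1996).

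[4] H. F. Hofmann and S. Takeuchi, Phys. Rev. A **68**, 032103 (2003).

[5] N. Li and S. Luo, Phys. Rev. A **88**, 014301 (2013).

[6] B. Cheng, L. Ye and Z. Wu, arXiv:2604.20149.

[7] P. Hyllus *et al.*, Phys. Rev. A **85**, 022321 (2012); G. Tóth, Phys. Rev. A **85**, 022322 (2012).

[8] Y. Hong, S. Luo and H. Song, Phys. Rev. A **91**, 042313 (2015).

[9] M. Gessner, L. Pezzè and A. Smerzi, arXiv:1608.02421.

[10] G. Vitagliano, P. Hyllus, I. L. Egusquiza and G. Tóth, Phys. Rev. Lett. **107**, 240502 (2011); G. Vitagliano, O. Gühne and G. Tóth, arXiv:2406.13338.

[11] Y. Hong, X. Hao and L. Gao, *Several families of entanglement criteria for multipartite quantum systems based on the generalized Wigner-Yanase skew information and variance*, arXiv preprint (September 2024).

[12] X. Qi, Y. Pang and J. Hou, arXiv:2505.13810.

[13] Y. Hong, M. Zhang, L. Gao, H. Zhou and L. Zhang, arXiv:2508.12817.

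[14] M. Gessner and A. Smerzi, arXiv:1712.04661.

[15] M. Gärttner, P. Hauke and A. M. Rey, Phys. Rev. Lett. **120**, 040402 (2018).

[16] C.-Y. Park *et al.*, Phys. Rev. A **94**, 052105 (2016).

[17] S. De Bièvre, D. B. Horoshko, G. Patera and M. I. Kolobov, Phys. Rev. Lett. **122**, 080402 (2019).

[18] A. Z. Goldberg, A. J. Rodrigues, Y. B. Yilmaz, A. M. Steinberg and A. Hertz, arXiv:2510.09747.

[19] M.-C. Yang and C.-F. Qiao, Phys. Rev. A **106**, 052401 (2022).

[20] W. J. Huggins *et al.*, Phys. Rev. X **11**, 041036 (2021); B. Koczor, Phys. Rev. X **11**, 031057 (2021).

[21] M. A. Graydon and D. M. Appleby, J. Phys. A **49**, 085301 (2016); K. Siudzińska, Phys. Rev. A **105**, 042209 (2022).

[22] A. Kalev and G. Gour, New J. Phys. **16**, 053038 (2014); G. Gour and A. Kalev, J. Phys. A **47**, 335302 (2014).

[23] T. Eggeling and R. F. Werner, Phys. Rev. A **63**, 042111 (2001).

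[24] S. Szalay and G. Tóth, arXiv:2408.15350.

[25] Z. Ren, W. Li, A. Smerzi and M. Gessner, Phys. Rev. Lett. **126**, 080502 (2021).

[26] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).
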